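\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand*{\A}{\mathtt{A}}
\newcommand*{\B}{\mathtt{B}}
\newcommand*{\Cc}{\mathtt{C}}
\newcommand*{\Dd}{\mathtt{D}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\join}{\mathsf{J}}
\newcommand*{\shent}{\mathrm{H}}
\newcommand*{\SBM}{\mathtt{SBM}}
\let\mb\mathbf
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the block model formulas\\ for the relative $f$-invariant}
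\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shriver proved that the relative $f$-invariant of a free group action is the growth rate of the expected number of ways to extend a good model planted in a stochastic block model. He deduced a variational formula for the growth rate of the expected number of all good models.

We give a short proof of these theorems. A rematching of edges produces one good extension of the planted model, and it then suffices to count the models which have exactly the same local statistics as that one. The same argument covers the Markov case and the general case.
\end{abstract}

\tableofcontents

\section{Introduction, Main Results}

Throughout, $G$ is the free group on $s_1,\dots,s_r$, and $G_k$ is the set of its elements of word length at most $k$. A \emph{system} $(X,\mu,T)$ is a measure-preserving action of $G$ on a standard probability space, and a \emph{finite observable} is a measurable map $\alpha\colon X\to\A$ to a finite set. For $H\subseteq G$ put $\alpha^H(x)=(\alpha(T_gx))_{g\in H}$, and put $\alpha^k=\alpha^{G_k}$. The law $\alpha^G_*\mu$ is invariant under the shift $(S_h\omega)_g=\omega_{gh}$. Two observables $\alpha,\beta$ combine into the observable $\alpha\beta=(\alpha,\beta)$.

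Bowen \cite{BowenAnnals} introduced the $f$-invariant in order to tell Bernoulli shifts over $G$ apart. With $\shent$ denoting Shannon entropy, it is given by
\[
F_\mu(T,\alpha)=(1-2r)\shent(\alpha)+\sum_{i=1}^r\shent(\alpha,\alpha\circ T_{s_i}),
\qquad
f_\mu(T,\alpha)=\inf_k F_\mu(T,\alpha^k).
\]
We need its relative version \cite{BowenMarkov} only when $f_\mu(T,\beta)>-\infty$, in which case
\begin{equation}\label{eq:rel}
\begin{aligned}
f_\mu(T,\alpha\mid\beta)
&=\lim_{k\to\infty}\lim_{l\to\infty}\big[F_\mu(T,\alpha^k\beta^l)-F_\mu(T,\beta^l)\big]\\
&=f_\mu(T,\alpha\beta)-f_\mu(T,\beta).
\end{aligned}
\end{equation}
The first line is the definition. The second is Bowen's Abramov--Rokhlin formula, whose proof is recalled in Lemma \ref{lem:mono}.

\bigbreak

A homomorphism $\sigma\in\Hom(G,\Sym(n))$ makes $[n]$, with the uniform measure, into a system, and a word $\mb x\in\A^n$ is an observable on it. The law of $\mb x^G$ is its \emph{empirical distribution} $P^\sigma_{\mb x}\in\Prob(\A^G)$. Given a weak$^*$-open set $\calO$, the \emph{good models} are the members of
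\[
\Omega(\sigma,\calO)=\{\mb x\in\A^n : P^\sigma_{\mb x}\in\calO\}.
\]
Bowen \cite{BowenGGD} proved that for uniformly random $\sigma$ the exponential growth rate of $\EE\abs{\Omega(\sigma,\calO)}$ tends to $f_\mu(T,\alpha)$ as $\calO$ shrinks to $\alpha^G_*\mu$.

Shriver \cite{Shriver} obtained the relative invariant by conditioning $\sigma$ on the local statistics of a planted word. Write $\nu_H$ for the marginal of $\nu$ on the coordinates in $H$, write $\norm{p-q}=\frac12\sum_a\abs{p(a)-q(a)}$ for total variation distance, and set
\[
d_k^*(\nu,\nu')=\sum_{i=1}^r\norm{\nu_{G_k\cup G_ks_i}-\nu'_{G_k\cup G_ks_i}}.
\]
These pseudometrics increase with $k$ and generate the weak$^*$ topology. The \emph{stochastic block model} $\SBM(\sigma,\mb y,m)$ is the uniform measure on
\[
\{\tau\in\Hom(G,\Sym(n)) : d_m^*(P^\tau_{\mb y},P^\sigma_{\mb y})=0\}.
\]

\bigbreak

We reprove the three main theorems of \cite{Shriver}. To state them, fix finite observables $\alpha\colon X\to\A$ and $\beta\colon X\to\B$. For every $n$ fix a homomorphism $\sigma_n\in\Hom(G,\Sym(n))$, a word $\mb y_n\in\B^n$ and an integer $m_n\ge0$. Put
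\[
\mu_n=\SBM(\sigma_n,\mb y_n,m_n),\qquad
\delta_n=d^*_{m_n}(P^{\sigma_n}_{\mb y_n},\beta^G_*\mu),
\]
and for $\calO\subseteq\Prob((\A\times\B)^G)$ put
\[
\calE_n(\calO)=\EE_{\sigma\sim\mu_n}\abs{\{\mb x\in\A^n : (\mb x,\mb y_n)\in\Omega(\sigma,\calO)\}}.
\]
Infima over $\calO$ always range over open neighborhoods.

\begin{mainthm}[Shriver]\label{thm:1}
If $\beta^G_*\mu$ is Markov, $m_n=0$ for all $n$, and $\delta_n\to0$, then
\begin{equation}\label{eq:main}
\inf_{\calO\ni(\alpha\beta)^G_*\mu}\ \limsup_{n\to\infty}\frac1n\log\calE_n(\calO)=f_\mu(T,\alpha\mid\beta).
\end{equation}
\end{mainthm}

Letting the radius grow removes the need for the Markov property.

\begin{mainthm}[Shriver]\label{thm:2}
Formula \eqref{eq:main} also holds if $f_\mu(T,\beta)>-\infty$, $m_n\to\infty$, $m_n=o(\log\log n)$, and $\delta_n=O(1/\log n)$.
\end{mainthm}

In both cases the proof allows $\liminf$ in place of $\limsup$. The left side of \eqref{eq:main} is an annealed counterpart of the relative sofic entropy of Hayes \cite{Hayes}; the two are compared in \cite{Shriver}.

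The third theorem counts all good models for $\alpha$, however they are correlated with $\mb y_n$. Let $\join$ be the set of shift-invariant probability measures on $(\A\times\B)^G$ with marginals $\alpha^G_*\mu$ and $\beta^G_*\mu$. Let $\mathtt a$ and $\mathtt b$ be the observables on $(\A\times\B)^G$ which read the two letters at the identity $e$.

\begin{mainthm}[Shriver]\label{thm:3}
Under the hypotheses of Theorem \ref{thm:2},
\[
\inf_{\calO\ni\alpha^G_*\mu}\ \limsup_{n\to\infty}\frac1n\log\EE_{\sigma\sim\mu_n}\abs{\Omega(\sigma,\calO)}
=\sup_{\lambda\in\join}f_\lambda(S,\mathtt a\mid\mathtt b).
\]
\end{mainthm}

\subsection{Comparison with the original proof}

The difficulty is in the lower bound, because the statistics of $\mb y_n$ must be matched exactly while those of $(\mb x,\mb y_n)$ are matched approximately. The only earlier proof we know of is the one in \cite{Shriver}. Ours is simpler in three ways.

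First, that proof rests on a rounding lemma for arrays of edge frequencies \cite[Lemma 2.3 and Section 10]{Shriver}. The array is built in three stages, each followed by a repair of negative entries. We instead label the two ends of every edge and reattach them to vertices (Lemma \ref{lem:lift}). Since we handle only words and permutations, integrality, nonnegativity and equality of marginals need no checking.

Second, we construct one actual model before doing any counting, and count only models with identical statistics. So we never count inconsistent labelings by balls, and do not need the many-to-one estimates of \cite{BowenGGD,Shriver}.

Third, in the lower bound we record $\alpha$ and $\beta$ out to the same radius. This removes the nested limits and all inequalities for the conditional version of $F$, and it makes Theorems \ref{thm:1} and \ref{thm:2} instances of one argument.

The remaining ingredients are known. Lemmas \ref{lem:decode} and \ref{lem:mono} and the exact count in Lemma \ref{lem:count} are due to Bowen. The use of that count and of Fano's inequality at growing radii, Lemma \ref{lem:ratio}, and the use of compactness for Theorem \ref{thm:3} are due to Shriver. Matching colored half-edges is the idea of the configuration model; Bordenave and Caputo \cite{BC} use it to build graphs with prescribed neighborhoods. We prove everything we use, except for Fano's inequality, the usual bounds on multinomial coefficients, and Bowen's identity $f=F$ for Markov measures.

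One point about the statements needs care. In \cite{Shriver} the relative invariant is introduced with $\inf_k\sup_l$ in place of $\lim_k\lim_l$, and this is asserted to agree with both lines of \eqref{eq:rel}. It does not always agree, and Theorems \ref{thm:1} and \ref{thm:2} would be false for the $\inf\sup$ expression (Remark \ref{rem:infsup}). They have to be read with Bowen's invariant \eqref{eq:rel}.

\subsection*{Organization}
Section \ref{sec:weights} constructs an extension of the planted model. Section \ref{sec:F} collects the entropy facts, and Section \ref{sec:nonvac} notes that the hypotheses can be met. Section \ref{sec:count} counts models with given statistics. The theorems are proved in Sections \ref{sec:12} and \ref{sec:3}.

\section{Weights}\label{sec:weights}

The \emph{weight} of a finite observable $\gamma$ is the tuple $W_\gamma=(W_\gamma^1,\dots,W_\gamma^r)$, where $W^i_\gamma$ is the law of $(\gamma,\gamma\circ T_{s_i})$ \cite{BowenGGD}. Both marginals of $W_\gamma^i$ equal the law of $\gamma$, which we call $W^0_\gamma$. Weights are compared by
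\[
d(W,\widetilde W)=\sum_{i=1}^r\norm{W^i-\widetilde W^i}.
\]

The \emph{type} $p_{\mb z}$ of a word $\mb z$ of length $n$ is its vector of letter frequencies. When $\mb z$ is regarded as an observable on the system given by $\sigma$, we write $W_{\sigma,\mb z}$ for its weight and $\mb z^k_\sigma$ for $\mb z^k$. Thus $W^i_{\sigma,\mb z}$ is the type of the word of pairs $(\mb z,\mb z\circ\sigma(s_i))$.

The pair $(\gamma^k,\gamma^k\circ T_{s_i})$ lists the coordinates of $\gamma^{G_k\cup G_ks_i}$, some of them twice. Therefore, for $\gamma$ on any system, finite or not,
\begin{equation}\label{eq:dist}
d(W_{\sigma,\mb z_\sigma^k},W_{\gamma^k})=d_k^*(P^\sigma_{\mb z},\gamma^G_*\mu).
\end{equation}

\subsection{Constructing Good Models}

The first lemma refines a labeling while leaving its coarse weight exactly as it was. Maps between alphabets act on words letter by letter.

\begin{lemma}[Lifting]\label{lem:lift}
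Let $\gamma\colon X\to\Dd$ be a finite observable and $\pi\colon\Dd\to\Cc$ a surjection. Given $\sigma\in\Hom(G,\Sym(n))$ and $\mb Y\in\Cc^n$, put
$\eta=d(W_{\sigma,\mb Y},W_{\pi\circ\gamma})+\abs{\Dd}^2/n$.
Then there are $\tau\in\Hom(G,\Sym(n))$ and $\mb Z\in\Dd^n$ with
\[
\pi\mb Z=\mb Y,\qquad W_{\tau,\mb Y}=W_{\sigma,\mb Y},\qquad d(W_{\tau,\mb Z},W_\gamma)\le5r\eta.
\]
\end{lemma}

\begin{proof}
We use two consequences of the identity $\norm{p-q}=1-\sum_a\min(p(a),q(a))$.

\smallskip
(a) \emph{For $\mb w\in\Cc^n$ and $q\in\Prob(\Dd)$ there is $\mb u\in\Dd^n$ with $\pi\mb u=\mb w$ and
$\norm{p_{\mb u}-q}\le\norm{p_{\mb w}-\pi_*q}+\abs{\Dd}/n$.}

Allow the letter $a$ at position $j$ if $\pi(a)=\mb w(j)$. Take $\lfloor nq(a)\rfloor$ copies of each $a$ and place as many of them as possible at distinct allowed positions. Fill the other positions with any allowed letters. The number of copies placed is at least $n\sum_c\min(p_{\mb w}(c),\pi_*q(c))-\abs{\Dd}$ and at most $n\sum_a\min(p_{\mb u}(a),q(a))$, which gives (a).

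\smallskip
(b) \emph{If $\mb u,\mb z\in\Dd^n$ and $p_{\pi\mb u}=p_{\pi\mb z}$, then there is $\rho\in\Sym(n)$ such that $\pi(\mb z\circ\rho)=\pi\mb u$ and $\mb z\circ\rho$ differs from $\mb u$ in at most $n\norm{p_{\mb u}-p_{\mb z}}$ positions.}

Match positions of $\mb u$ to positions of $\mb z$ with the same letter for as long as possible. This leaves $n\norm{p_{\mb u}-p_{\mb z}}$ positions in each word. The two remainders contain equally many letters from each fiber of $\pi$, so the matching can be completed within fibers. This gives (b).

\smallskip
By (a), choose $\mb Z$ with $\pi\mb Z=\mb Y$ and $\norm{p_{\mb Z}-W^0_\gamma}\le\eta$. Now fix $i$. By (a) for the map $\pi\times\pi$, choose $\mb U,\mb V\in\Dd^n$ with
\[
\pi\mb U=\mb Y,\qquad \pi\mb V=\mb Y\circ\sigma(s_i),\qquad \norm{p_{(\mb U,\mb V)}-W_\gamma^i}\le\eta.
\]
These words label the tails and the heads of the $s_i$-edges. Both marginals of $W^i_\gamma$ are $W_\gamma^0$, so $p_{\mb U}$ and $p_{\mb V}$ are within $2\eta$ of $p_{\mb Z}$. Also $\pi\mb U$, $\pi\mb V$ and $\pi\mb Z$ have the same type. Hence (b) gives permutations $\rho,\theta$ such that the word $(\mb Z\circ\rho,\mb Z\circ\theta)$ projects to $(\mb Y,\mb Y\circ\sigma(s_i))$ and differs from $(\mb U,\mb V)$ in at most $4\eta n$ positions.

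Set $\tau(s_i)=\theta\rho^{-1}$. Then $W^i_{\tau,\mb Z}$ is the type of $(\mb Z\circ\rho,\mb Z\circ\theta)$. So it is within $5\eta$ of $W^i_\gamma$, and its projection $W^i_{\tau,\mb Y}$ equals $W^i_{\sigma,\mb Y}$. Since $G$ is free, these choices for $i=1,\dots,r$ define a homomorphism.
\end{proof}

We will lift to an alphabet of labeled balls, so we must check that the ball written at a vertex describes the actual neighborhood of that vertex. The following argument is from the proof of \cite[Proposition 3.2]{BowenGGD}.

\begin{lemma}[Decoding]\label{lem:decode}
Let $\gamma$ be a $\Cc$-valued finite observable on any system. Let $\tau\in\Hom(G,\Sym(n))$ and $\mb Z\in(\Cc^{G_k})^n$, and put $\varepsilon=d(W_{\tau,\mb Z},W_{\gamma^k})$ and $\mb z(j)=\mb Z(j)_e$. Then $\mb Z$ differs from $\mb z^k_\tau$ in at most $\abs{G_k}\varepsilon n$ positions. In particular, $\mb Z=\mb z_\tau^k$ if $\varepsilon=0$.
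\end{lemma}

\begin{proof}
Call the $s_i$-edge from $j$ to $\tau(s_i)j$ \emph{bad} unless
\[
\mb Z(j)_{gs_i}=\mb Z(\tau(s_i)j)_g\qquad\text{whenever }g,gs_i\in G_k.
\]
The pair $(\gamma^k,\gamma^k\circ T_{s_i})$ always satisfies these identities, so at most $\varepsilon n$ edges are bad. A reduced word $g\in G_k$, read from right to left, traces a path from $j$ to $\tau(g)j$. If this path has no bad edge, then the identities along it give $\mb Z(j)_g=\mb Z(\tau(g)j)_e=\mb z(\tau(g)j)$. So if $\mb Z(j)\ne\mb z^k_\tau(j)$, some $g\in G_k\setminus\{e\}$ traces a path from $j$ whose last edge is bad. That edge and $g$ together determine $j$.
\end{proof}

\begin{prop}[Extension]\label{prop:extend}
Let $k\ge m\ge0$, $\sigma\in\Hom(G,\Sym(n))$ and $\mb y\in\B^n$. There are $\tau$ in the support of $\SBM(\sigma,\mb y,m)$ and $\mb x\in\A^n$ such that
\[
d^*_k\big(P^\tau_{(\mb x,\mb y)},(\alpha\beta)^G_*\mu\big)
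\le15r^2\abs{G_k}\left(d_m^*(P^\sigma_{\mb y},\beta^G_*\mu)+\frac{\abs{\A\times\B}^{2\abs{G_k}}}{n}\right).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:lift} to $\gamma=(\alpha\beta)^k$, the projection $\pi\colon(\A\times\B)^{G_k}\to\B^{G_m}$, and $\mb Y=\mb y^m_\sigma$, obtaining $\tau$ and $\mb Z$. By \eqref{eq:dist}, $\eta$ is the quantity in parentheses above.

Since $W_{\tau,\mb Y}=W_{\sigma,\mb y^m_\sigma}$, the case $\varepsilon=0$ of Lemma \ref{lem:decode} gives $\mb Y=\mb y^m_\tau$. Hence $d_m^*(P^\tau_{\mb y},P^\sigma_{\mb y})=0$ by \eqref{eq:dist}.

Since $\pi\mb Z=\mb Y$, the $e$-coordinates of $\mb Z$ form a word $\mb z=(\mb x,\mb y)$. By Lemma \ref{lem:decode}, $\mb z^k_\tau$ differs from $\mb Z$ in at most $5r\eta\abs{G_k}n$ positions. Changing one letter moves a weight by at most $2r/n$, so
\[
d(W_{\tau,\mb z_\tau^k},W_{(\alpha\beta)^k})\le5r\eta\,(1+2r\abs{G_k})\le15r^2\abs{G_k}\eta .
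\]
By \eqref{eq:dist} this is the stated bound.
\end{proof}

\section{Properties of $F$ and $f$}\label{sec:F}

For a finite set $\Cc$ and $\nu\in\Prob(\Cc^G)$ put
\[
F_k(\nu)=(1-2r)\shent(\nu_{G_k})+\sum_{i=1}^r\shent(\nu_{G_k\cup G_ks_i}),\qquad f(\nu)=\inf_kF_k(\nu).
\]
Each $F_k$ is weak$^*$ continuous. For a finite observable $\gamma$ we have $F_k(\gamma^G_*\mu)=F_\mu(T,\gamma^k)$ and $f(\gamma^G_*\mu)=f_\mu(T,\gamma)$. The Markov hypothesis enters only through \cite[Theorem 6.1]{BowenMarkov}: \emph{a shift-invariant Markov measure $\nu$ on $\Cc^G$ satisfies $f(\nu)=F_0(\nu)$.}

\begin{lemma}[Continuity]\label{lem:cont}
Let $\nu_n,\nu\in\Prob(\Cc^G)$ and $k_n\ge0$. If $\abs{G_{k_n}}\,d^*_{k_n}(\nu_n,\nu)\to0$, then $F_{k_n}(\nu_n)-F_{k_n}(\nu)\to0$.
\end{lemma}

\begin{proof}
Two laws $p,q$ on $L$ letters can be coupled so as to disagree with probability $\varepsilon=\norm{p-q}$. Fano's inequality \cite[Section 2.10]{CT} then gives
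\[
\abs{\shent(p)-\shent(q)}\le\shent(\varepsilon,1-\varepsilon)+\varepsilon\log L.
\]
For each of the $r+1$ entropies in $F_{k_n}$ we have $\varepsilon\le d^*_{k_n}(\nu_n,\nu)$ and $\log L\le2\abs{G_{k_n}}\log\abs{\Cc}$.
\end{proof}

\begin{lemma}[Bowen \cite{BowenAnnals,BowenMarkov}]\label{lem:mono}
The quantity $F_\mu(T,\alpha^k\beta^l)$ is nonincreasing in $k$ and in $l$. Consequently $F_\mu(T,\beta^l)\to f_\mu(T,\beta)$, and the two lines of \eqref{eq:rel} agree when this limit is finite.
\end{lemma}

\begin{proof}
Suppose we refine an observable $\gamma$ to $\gamma'$ by adjoining a function of $\gamma\circ T_s$, where $s=s_i^{\pm1}$. Then $\shent(\gamma)$ grows by $h=\shent(\gamma'\mid\gamma)$, and each $\shent(\gamma,\gamma\circ T_{s_j})$ grows by at most $2h$. The term $j=i$ equals $\shent(\gamma,\gamma\circ T_s)$ and grows by at most $h$, because $(\gamma,\gamma\circ T_s)$ already determines $\gamma'$. So $F$ grows by at most $(1-2r)h+(2r-1)h=0$.

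Raising $k$ or $l$ by one amounts to $2r$ such refinements. Hence the iterated limit of $F_\mu(T,\alpha^k\beta^l)$ equals its infimum along the diagonal, which is $f_\mu(T,\alpha\beta)$. Taking $\alpha$ constant gives the claim about $\beta$, and subtracting gives \eqref{eq:rel}.
\end{proof}

\begin{remark}\label{rem:infsup}
This remark is not used in the proofs. The difference
$\Delta_{k,l}=F_\mu(T,\alpha^k\beta^l)-F_\mu(T,\beta^l)$
need not be nondecreasing in $l$, contrary to \cite[Lemma 3.2(2)]{Shriver}. Let $(\omega_g)_{g\in G}$ be independent fair bits, and let $\beta=\omega_e$ and $\alpha=\omega_e+\omega_{s_1^2}\bmod 2$. Then $\alpha^G$ also consists of independent fair bits. It is unchanged by flipping all bits of $\omega$ on a coset $\langle s_1^2\rangle g$, so it is independent of each pair $(\omega_e,\omega_{s_i})$. Therefore $\Delta_{k,0}=F_\mu(T,\alpha^k)=\log2$ for every $k$. But $\Delta_{k,l}=0$ for $l\ge k+2$, since $\beta^l$ then determines $\alpha^k$. So $\inf_k\sup_l\Delta_{k,l}\ge\log2$, whereas both sides of \eqref{eq:main} are $0$.
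\end{remark}

\section{Non-vacuity of the Hypotheses}\label{sec:nonvac}

If $m_n=0$ or $m_n=o(\log\log n)$, then
\begin{equation}\label{eq:ball}
\abs{G_{m_n}}\le(2r+1)^{m_n}=(\log n)^{o(1)}.
\end{equation}
Apply Proposition \ref{prop:extend} with $k=m=m_n$, with $\beta$ in the role of $\alpha$, and with a one-letter observable in the role of $\beta$. This yields $\sigma_n$ and $\mb y_n$ with $\delta_n\le n^{-1+o(1)}$. So planted models as accurate as the theorems require exist for every $\beta$.

\section{Counting Lemmas}\label{sec:count}

For $\sigma\in\Hom(G,\Sym(n))$ and $\mb z\in\Cc^n$, define the \emph{$k$-class}
\[
[\sigma,\mb z]_k=\{(\tau,\mb w)\in\Hom(G,\Sym(n))\times\Cc^n : d_k^*(P^\tau_{\mb w},P^\sigma_{\mb z})=0\}.
\]
The next lemma is a form of \cite[Proposition 2.1]{BowenGGD}; compare \cite[Section 5]{Shriver}.

\begin{lemma}\label{lem:count}
Put $N=\abs{\Cc}^{\abs{G_k}}$ and $R=(n+1)^{2rN^2}$. There are at most $R$ different $k$-classes, and each satisfies
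\[
R^{-1}\le\frac{\abs{[\sigma,\mb z]_k}}{(n!)^r\exp\big(nF_k(P^\sigma_{\mb z})\big)}\le R.
\]
If $\Cc$ is fixed and $k=k_n$ satisfies $\abs{G_{k_n}}=o(\log n)$, then $N=n^{o(1)}$ and so $R=e^{o(n)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist} the class is determined by $W=W_{\sigma,\mb z_\sigma^k}$, whose $rN^2$ entries lie in $\{0,\frac1n,\dots,1\}$. This bounds the number of classes. By Lemma \ref{lem:decode} with $\varepsilon=0$, the map $(\tau,\mb w)\mapsto(\tau,\mb w_\tau^k)$ is a bijection from the class onto the set of all pairs $(\tau,\mb Z)$ of weight $W$.

For $0\le i\le r$ let $M_i$ be the number of words of length $n$ and type $W^i$. There are $M_0$ choices of $\mb Z$. Given $\mb Z$ and $i\ge1$, there are $M_i/M_0$ words $\mb V$ such that $(\mb Z,\mb V)$ has type $W^i$. Each such $\mb V$ is a rearrangement of $\mb Z$, so it equals $\mb Z\circ\tau(s_i)$ for exactly $n!/M_0$ permutations $\tau(s_i)$. Thus
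\[
\abs{[\sigma,\mb z]_k}=(n!)^rM_0^{1-2r}M_1\cdots M_r.
\]
On an alphabet of $L$ letters, the number of words of a given type $p$ lies between $(n+1)^{-L}e^{n\shent(p)}$ and $e^{n\shent(p)}$ \cite[Theorem 11.1.3]{CT}. Apply this with $L=N$ to $M_0$ and with $L=N^2$ to $M_1,\dots,M_r$.
\end{proof}

As in \cite[Proposition 5.2]{Shriver}, symmetry turns the expectation into a ratio.

\begin{lemma}\label{lem:ratio}
Let $K_n=[\sigma_n,\mb y_n]_{m_n}$, and let $L_n(\calO)$ be the set of pairs $(\sigma,(\mb x,\mb y))$ with $(\sigma,\mb y)\in K_n$, $\mb x\in\A^n$ and $P^\sigma_{(\mb x,\mb y)}\in\calO$. Then $\calE_n(\calO)=\abs{L_n(\calO)}/\abs{K_n}$.
\end{lemma}

\begin{proof}
If both sets are restricted to $\mb y=\mb y_n$, the ratio is $\calE_n(\calO)$ by definition. Every $\mb y$ occurring in $K_n$ is a rearrangement of $\mb y_n$. Renaming the points of $[n]$ preserves empirical distributions, so each rearrangement contributes as much as $\mb y_n$ does to each set.
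\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:12}

Write $\nu=\beta^G_*\mu$ and $\lambda=(\alpha\beta)^G_*\mu$. We use only that
\begin{equation}\label{eq:hyp}
\abs{G_{m_n}}=o(\log n),\qquad \abs{G_{m_n}}^2\delta_n\to0,\qquad F_{m_n}(\nu)\to f(\nu)>-\infty.
\end{equation}
In Theorem \ref{thm:1} these hold because $\abs{G_0}=1$ and $F_0(\nu)=f(\nu)$. In Theorem \ref{thm:2} they follow from \eqref{eq:ball} and Lemma \ref{lem:mono}.

By \eqref{eq:hyp} and Lemma \ref{lem:cont} we have $F_{m_n}(P^{\sigma_n}_{\mb y_n})\to f(\nu)$. So Lemma \ref{lem:count} gives $\abs{K_n}=(n!)^re^{nf(\nu)+o(n)}$, and Lemma \ref{lem:ratio} becomes
\begin{equation}\label{eq:ratio}
\calE_n(\calO)=\frac{\abs{L_n(\calO)}}{(n!)^r}\,e^{-nf(\nu)+o(n)}.
\end{equation}
By \eqref{eq:rel}, we must show that the left side of \eqref{eq:main} is $f(\lambda)-f(\nu)$. The value $f(\lambda)=-\infty$ is allowed.

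\subsection{Upper bound}

For $k\ge0$ and real $t$, consider the open set
\[
\calU_{k,t}=\{\kappa\in\Prob((\A\times\B)^G) : F_k(\kappa)<t\}.
\]
By Lemma \ref{lem:count}, $L_n(\calU_{k,t})$ is covered by $e^{o(n)}$ $k$-classes, each of size at most $(n!)^re^{nt+o(n)}$. So \eqref{eq:ratio} gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log\calE_n(\calU_{k,t})\le t-f(\nu).
\end{equation}
If $t>f(\lambda)$, then $\lambda\in\calU_{k,t}$ for some $k$. Letting $t$ decrease to $f(\lambda)$ proves the upper bound.

\subsection{Lower bound}

Given a neighborhood $\calO$ of $\lambda$, choose $k$ and $\varepsilon>0$ such that $d_k^*(\kappa,\lambda)<\varepsilon$ implies $\kappa\in\calO$. Put $k_n=\max(k,m_n)$, so that $\abs{G_{k_n}}=O(\abs{G_{m_n}})$.

By Proposition \ref{prop:extend} and \eqref{eq:hyp} there are $\tau_n$ and $\mb x_n$ such that $(\tau_n,\mb y_n)\in K_n$ and the measures $\lambda_n=P^{\tau_n}_{(\mb x_n,\mb y_n)}$ satisfy
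\[
\abs{G_{k_n}}\,d^*_{k_n}(\lambda_n,\lambda)\le15r^2\abs{G_{k_n}}^2\big(\delta_n+n^{-1+o(1)}\big)\longrightarrow0.
\]
Lemma \ref{lem:cont} therefore gives $F_{k_n}(\lambda_n)=F_{k_n}(\lambda)+o(1)\ge f(\lambda)+o(1)$.

Let $(\sigma,(\mb x,\mb y))$ be any member of the $k_n$-class of $(\tau_n,(\mb x_n,\mb y_n))$. Since $k_n\ge m_n$, we have $(\sigma,\mb y)\in K_n$. Since $k_n\ge k$, we have $d_k^*(P^\sigma_{(\mb x,\mb y)},\lambda)\le d^*_{k_n}(\lambda_n,\lambda)$, which is less than $\varepsilon$ for large $n$. So the whole class lies in $L_n(\calO)$, and Lemma \ref{lem:count} gives
\[
\abs{L_n(\calO)}\ge(n!)^re^{nF_{k_n}(\lambda_n)+o(n)}.
\]
By \eqref{eq:ratio}, $\liminf_n\frac1n\log\calE_n(\calO)\ge f(\lambda)-f(\nu)$. This proves Theorems \ref{thm:1} and \ref{thm:2}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Keep the notation $\nu=\beta^G_*\mu$. By \eqref{eq:rel}, $f_\lambda(S,\mathtt a\mid\mathtt b)=f(\lambda)-f(\nu)$ for every $\lambda\in\join$.

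\subsection{Lower bound}

Given an open $\calO\ni\alpha^G_*\mu$, let $\widetilde\calO$ be the set of measures on $(\A\times\B)^G$ whose first marginal lies in $\calO$. Then $\EE_{\sigma\sim\mu_n}\abs{\Omega(\sigma,\calO)}=\calE_n(\widetilde\calO)$, and $\widetilde\calO$ is a neighborhood of every $\lambda\in\join$. The hypotheses of Theorem \ref{thm:2} involve the system only through $\nu$, so that theorem applies to $\mathtt a,\mathtt b$ on $((\A\times\B)^G,\lambda,S)$. It shows that the growth rate of $\calE_n(\widetilde\calO)$ is at least $f_\lambda(S,\mathtt a\mid\mathtt b)$.

\subsection{Upper bound}

Let $t>\sup_{\lambda\in\join}f(\lambda)$. The open sets $\calU_{k,t}$, $k\ge0$, cover the compact set $\join$, so a finite union $\calU$ of them does. The invariant measures outside $\calU$ form a compact set, and none of them has the pair of marginals $(\alpha^G_*\mu,\nu)$. Hence there are open sets $\calO\ni\alpha^G_*\mu$ and $\calO'\ni\nu$ such that every invariant measure with marginals in $\calO$ and $\calO'$ belongs to $\calU$.

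Since $m_n\to\infty$ and $\delta_n\to0$, for large $n$ every $\sigma$ in the support of $\mu_n$ has $P^\sigma_{\mb y_n}\in\calO'$. Empirical distributions are invariant, so by \eqref{eq:upper}
\[
\EE_{\sigma\sim\mu_n}\abs{\Omega(\sigma,\calO)}\le\calE_n(\calU)\le e^{n(t-f(\nu))+o(n)}.
\]
Letting $t$ decrease to $\sup_{\lambda\in\join}f(\lambda)$ finishes the proof. \qed

\end{document}
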